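\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Finsler 3-manifolds without closed minimal surfaces]{Closed Finsler 3-manifolds without closed minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two nonexistence theorems for the Busemann-Hausdorff area. The first says that every Riemannian metric on a closed 3-manifold is a $C^1$-limit of smooth, strongly convex $(\alpha,\beta)$-metrics which admit no closed immersed minimal surface, not even one of class $C^1$. Hence the Almgren-Pitts theorem and Yau's conjecture both fail for this area in Finsler geometry. The second gives, on every closed 3-manifold, an open set of Finsler metrics which admit no immersed minimal sphere or torus.
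\end{abstract}

\maketitle

\section{Introduction}

Closed minimal surfaces are basic objects in the geometry of 3-manifolds. Every closed Riemannian 3-manifold contains one by the min-max theory of Almgren and Pitts (\cite{Pitts}), and Yau's conjecture (\cite{Yau}) that it contains infinitely many was proved by Song (\cite{Song}), following Marques and Neves (\cite{MN}). In Finsler geometry, Shen (\cite{Shen}) defined minimal submanifolds as the critical points of the Busemann-Hausdorff volume of the induced metric. We call them \emph{BH-minimal}. The Bernstein problem (\cite{CS1,OM2,SST}), the Plateau problem (\cite{OM1}) and explicit examples in Randers spaces (\cite{Cui,CS2}) have been studied since then. However, as far as we know, the first global question has remained open: \emph{does every closed Finsler 3-manifold contain a closed BH-minimal surface?} For closed geodesics the corresponding answer is yes, although Katok's non-reversible metrics have only finitely many (\cite{Ziller}).

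De Philippis, De Rosa and Li (\cite{DDL}), improving \cite{DD}, found a smooth closed minimal surface for every even, uniformly elliptic integrand on a closed 3-manifold. They deduced that every closed Finsler 3-manifold contains a closed minimal surface for the Holmes-Thompson area. Their theorem also covers the Busemann-Hausdorff area when the metric is reversible, or more generally when its harmonic symmetrization is again a Finsler metric, because the integrand is then elliptic (\cite{OM2}). It does not cover all metrics, since ellipticity is already lost for some Randers metrics (\cite{SST}). A loss of ellipticity stops the min-max construction, but does not by itself exclude any surface.

This paper shows that the answer is negative on \emph{every} closed 3-manifold, and that counterexamples can be found arbitrarily $C^1$-close to any Riemannian metric. The exponent $1$ cannot be replaced by $2$. Our metrics are built from a unit vector field $\xi$. We choose them so that the area of a surface almost orthogonal to $\xi$ is the flux of a vector field, and we use this to show that a minimal surface is nowhere orthogonal to $\xi$. A closed one must therefore be a torus or a Klein bottle. These are excluded by a rescaling argument and a suitable choice of $\xi$. The rescaling is a variant of Brody's lemma (\cite{Brody}), of which a version for conformal harmonic maps was given by Gaussier and Sukhov (\cite{GS}).

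The paper has three further sections. In Section 2, we construct a family of $(\alpha,\beta)$-metrics and compute their area near the planes orthogonal to $\xi$ (Theorem \ref{face}). In Section 3, we find a field $\xi$ to which every closed minimal surface of every nearly Riemannian metric is orthogonal somewhere (Theorem \ref{tangent}). In Section 4, we obtain the metrics without closed BH-minimal surfaces (Theorem \ref{main}) and the open set of metrics without BH-minimal spheres and tori (Theorem \ref{open}).

\section{Area and mean curvature in an $(\alpha,\beta)$-manifold}

In this section, we construct the metrics and study a minimal surface near a point where it is orthogonal to $\xi$. Throughout the paper, $(M,g)$ is a smooth closed connected Riemannian 3-manifold, not necessarily orientable. The symbols $\la\,,\ra$, $|\cdot|$, $\nabla$, $\dv$ and $dA$ refer to $g$, except that norms of coordinate expressions are Euclidean. A Finsler metric $F$ is smooth and positive on $TM\setminus0$, positively homogeneous of degree one, and has positive definite fundamental tensor. We measure $C^k$-distances between Finsler metrics on the unit sphere bundle $SM$ of $g$.

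The Busemann-Hausdorff area of a $C^1$ immersion $f:\Sigma\to M$ of a surface is
\begin{equation}\label{area}
\mathcal A_F(f)=\int_\Sigma\varrho_F(df(T\Sigma))\,dA,\qquad
\varrho_F(P)=\Big(\frac1{2\pi}\int_{P\cap SM}F^{-2}\,d\theta\Big)^{-1}.
\end{equation}
Thus $\varrho_F$ is a smooth function on the bundle of tangent 2-planes, and $\varrho_F(P)$ is $\pi$ divided by the area of the unit ball of $F$ in $P$. By (\ref{area}), the map $F\mapsto\varrho_F$ is continuous in each $C^k$-topology, and it sends $|\cdot|$ to $1$. We call $f$ \emph{BH-minimal} if $\frac{d}{dt}\mathcal A_F(f+t\psi)=0$ at $t=0$, in every chart of $M$ and for every $C^1$ map $\psi$ with compact support in the preimage of the chart.

Put $G(x,\nu)=|\nu|\varrho_F(\nu^\perp)$ for $0\neq\nu\in T_xM$. A $C^2$ surface with local unit normal $N$ is BH-minimal if and only if its mean curvature
\begin{equation}\label{mean}
\mathcal H_F=\dv\big(D_\nu G(x,N)\big)=\tr\big(D_\nu^2G(x,N)\circ\nabla N\big)+b(x,N)
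\end{equation}
vanishes. Here $b$ depends only on $G$, and $N$ is extended arbitrarily off the surface. Since $D^2_\nu G(x,N)N=0$, only the shape operator $\nabla N|_{T\Sigma}$ enters. Formula (\ref{mean}) is the usual Euler-Lagrange expression of $\int G(x,\nabla u)\,d\mathrm{vol}$, which is the integral of the areas of the level sets of $u$.

\begin{lem}\label{profile}
Let $0<\tau\leq1/4$ and $\kappa\in\{0,1\}$. There are $\delta>0$ and a smooth function $\phi$ on $[-1,1]$ such that
\begin{gather}
\phi(s)^{-2}=\frac1{1-s^2}+2\tau s+\kappa\tau^2s^2\quad\text{for }|s|\leq\delta,\label{p1}\\
|\phi-1|\leq3\tau,\qquad|\phi'|\leq3\tau,\label{p2}\\
\phi-s\phi'\geq1,\qquad\phi-s\phi'+(1-s^2)\phi''\geq\tau^2.\label{p3}
\end{gather}
\end{lem}

\begin{proof}
Let $\phi_0>0$ be the function defined near $0$ by (\ref{p1}). Then
\[\phi_0(0)=1,\qquad\phi_0'(0)=-\tau,\qquad\phi_0''(0)=-1+(3-\kappa)\tau^2.\]
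Choose $\delta\leq\tau$ so that $-1+\tau^2\leq\phi_0''\leq0$ on $[-2\delta,2\delta]$. Take a cut-off function $0\leq\zeta\leq1$ which equals $1$ on $[-\delta,\delta]$ and is supported in $(-2\delta,2\delta)$. Define $\phi$ by $\phi''=\zeta\phi_0''$, $\phi(0)=1$ and $\phi'(0)=-\tau$. Then (\ref{p1}) holds, and $|\phi'|\leq\tau+2\delta$ gives (\ref{p2}). Since $\phi$ is concave, $\phi-s\phi'\geq\phi(0)=1$. The last inequality follows from $(1-s^2)\phi''\geq-1+\tau^2$.
\end{proof}

For a smooth unit vector field $\xi$ and a smooth function $v$ on $M$, define
\begin{equation}\label{metric}
F=\alpha\,\phi(\beta/\alpha),\qquad\alpha=e^{v/2}|y|,\qquad\beta=e^{v/2}\la\xi,y\ra,\qquad y\in TM.
\end{equation}
At a unit vector $y$, put $s=\la\xi,y\ra$. The Hessian of $e^{-v/2}F$ on $y^\perp$ is $(\phi-s\phi')\mathrm{Id}+\phi''(\xi-sy)\otimes(\xi-sy)$. Its eigenvalues are the two expressions in (\ref{p3}), so $F$ is a Finsler metric. By (\ref{p2}), for fixed $\xi$,
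\begin{equation}\label{close}
F\to|\cdot|\quad\text{and}\quad\varrho_F\to1\quad\text{in }C^1,\qquad\text{as }\tau+\|v\|_{C^1}\to0.
\end{equation}
Denote
\[\mu_v:=\xi(v)+\dv\xi=e^{-v}\dv(e^v\xi).\]

\begin{thm}\label{face}
Let $F$ be given by (\ref{metric}).

(a) Suppose $\kappa=0$. If a BH-minimal $C^1$ immersion $f$ is orthogonal to $\xi$ at $p\in\Sigma$, then $\mu_v\circ f=0$ in a neighborhood of $p$.

(b) Suppose $\kappa=1$ and $v=0$. Then $D_\nu G(x,\xi)=\xi$, and $D^2_\nu G(x,\xi)=-\tau^2\mathrm{Id}$ on $\xi^\perp$.
\end{thm}

\begin{proof}
Let $P$ be a plane with unit normal $N$, and suppose that $w:=\la N,\xi\ra$ is positive with $1-w^2<\delta^2$. On the unit circle of $P$ we have $s=\sqrt{1-w^2}\cos\theta$, so (\ref{p1}) applies. The term $2\tau s$ has mean zero, and $(1-s^2)^{-1}$ has mean $1/w$. Hence
\begin{equation}\label{density}
\varrho_F(P)=e^v\Big(\frac1w+\frac{\kappa\tau^2}2(1-w^2)\Big)^{-1}.
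\end{equation}

If $\kappa=0$, then $\varrho_F(P)=\la e^v\xi,N\ra$. Therefore, on a small disc $U$ about $p$, the area of $f$ and of its small $C^1$ variations is the flux of $e^v\xi$. Take the variation field $\varphi\cdot(\xi\circ f)$ with $\varphi\in C^1_c(U)$. By Stokes' theorem the first variation is
\[\int_U\varphi\,e^v\mu_v\,w\,dA.\]
For $C^1$ maps this formula follows from the smooth case by $C^1$ approximation. Since $\varphi$ is arbitrary and $w>0$, we get (a).

If $\kappa=1$ and $v=0$, then (\ref{density}) gives $G(x,\xi+a)=1-\frac{\tau^2}2|a|^2+O(|a|^4)$ for small $a\perp\xi$. This proves (b).
\end{proof}

\begin{rem}
Treating the area as a function of the angle $w$ is the technique of \cite{CS1,CS2}. In the formula of \cite[Section 2]{CS2}, the second order terms of the mean curvature are multiples of the volume ratio function $\Phi(\mathfrak s)=2\varrho'(\mathfrak s)(1-\mathfrak s)+\varrho(\mathfrak s)$ and of its derivative, where $\mathfrak s=1-w^2$. The density $\varrho=\sqrt{1-\mathfrak s}$ in case (a) solves $\Phi\equiv0$, which explains why these terms disappear. The odd term $2\tau s$ in (\ref{p1}) does not affect the area. It is there to make $F$ strongly convex.
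\end{rem}

The function $\mu_v$ always has zeros, because $e^v\mu_v$ is a divergence. The next lemma makes its zero set too rough to be used by a surface in Theorem \ref{face}(a).

\begin{lem}\label{rough}
For every smooth unit vector field $\xi$, there are smooth functions $v$ of arbitrarily small $C^1$-norm with the following property: no embedded $C^1$ surface contained in $\{\mu_v=0\}$ is orthogonal to $\xi$ at any of its points.
\end{lem}

\begin{proof}
The 1-jet of $\mu_v$ at a point is a surjective affine function of the 2-jet of $v$. So the conditions
\[\mu_v=0,\ d\mu_v|_{\xi^\perp}=0\qquad\text{and}\qquad\mu_v=0,\ d\mu_v=0\]
define closed submanifolds of the 2-jet bundle, of codimensions $3$ and $4$. By Thom's jet transversality theorem (\cite{Hirsch}), there is an arbitrarily $C^1$-small $v_0$ such that, for $\mu:=\mu_{v_0}$, the set
\[B=\{x:\mu(x)=0,\ d\mu_x|_{\xi^\perp}=0\}\]
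is finite and $\xi(\mu)\neq0$ on $B$. A $C^1$ surface in $\{\mu=0\}$ can be orthogonal to $\xi$ only at points of $B$.

About each point of $B$, choose flow box coordinates $(x',x^3)\in\R^2\times\R$ centered at that point, in which $\xi=\pa_3$ and $\mu$ has the sign of $\sigma x^3$, where $\sigma=\pm1$. Here and below, having the same sign includes having the same zeros. We work in pairwise disjoint boxes $Q=\{|x'|\leq3r,\ |x^3|\leq3r\}$. Fix a continuous function $\gamma:\R^2\to[0,1]$ which vanishes for $|x'|\geq r$ and is not $C^1$ on any nonempty open subset of $\{|x'|<r\}$.

Let $0<t<r/2$. Every open set is the set where some smooth nonnegative function is positive. Subtracting two such functions and rescaling, we find a smooth function $h$ with the sign of $\sigma(x^3-t\gamma(x'))$ and with $\|h\|_{C^1(Q)}\leq t$. Take fixed cut-off functions $\zeta_1,\zeta_2$ with values in $[0,1]$, where $\zeta_1=1$ on $\{|x'|\leq r\}$ with support in $\{|x'|<2r\}$, and $\zeta_2=1$ on $[-1,1]$ with support in $(-2,2)$. Put
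\[\zeta=\zeta_1(x')\zeta_2(x^3/t),\qquad k=\zeta\,(h-\mu).\]
Where $\zeta\neq1$, the functions $x^3$ and $x^3-t\gamma(x')$ have the same sign. Therefore $\mu+k=(1-\zeta)\mu+\zeta h$ has the sign of $\sigma(x^3-t\gamma(x'))$ throughout $Q$.

Since $\mu(x',0)=0$, we have $|k|+|\pa_{x'}k|\leq Ct$, with $C$ independent of $t$. Hence $c(x'):=\int k\,dx^3$ has $C^1$-norm at most $Ct^2$. Fix a smooth function $m$ supported in $(r,2r)$ with integral $1$, and define
\[v_1(x',x^3)=\int_{-3r}^{x^3}\big(k(x',s)-c(x')m(s)\big)\,ds.\]
This function is smooth, is supported in the interior of $Q$, and satisfies $\|v_1\|_{C^1}\leq Ct$. Let $v$ be the sum of $v_0$ and the functions $v_1$ of all the boxes. In $Q$ we have $\mu_v=\mu+k-cm$. On the support of $m$, $k$ vanishes and $|\mu|$ is bounded away from zero. So for small $t$, the zero set of $\mu_v$ in $Q$ is exactly the graph $x^3=t\gamma(x')$.

Suppose now that a $C^1$ surface $S\subset\{\mu_v=0\}$ is orthogonal to $\xi$ at $x$. If $x$ lies in a box and $|x'|\leq r$, then $S$ is transverse to $\pa_3$ at $x$. So it contains a $C^1$ graph over a neighborhood of $x'$, contrary to the choice of $\gamma$. Otherwise $x\notin B$, and the zero sets of $\mu_v$ and $\mu$ agree near $x$. This contradicts the first paragraph.
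\end{proof}

\section{Tangency points of minimal surfaces near a Riemannian metric}

In this section, $F$ is any Finsler metric for which $\varrho_F$ is $C^1$-close to $1$. No convexity of $G$ is used. We write $D_r=\{z\in\C:|z|<r\}$.

Fix $r_0>0$ so small that normal coordinates exist on every ball $B(p,3r_0)\subset M$, and that in these coordinates
\begin{equation}\label{coord}
\tfrac12\mathrm{Id}\leq(g_{ab})\leq2\,\mathrm{Id},\qquad\Big(\sum_{a,b,c}(\pa_cg_{ab})^2\Big)^{1/2}\leq\frac1{16r_0}.
\end{equation}
Let $\Omega\subset\C$ be open and let $X\in W^{1,2}_{loc}(\Omega,M)$ be continuous. We say that $X$ is \emph{$\e$-minimal} if it is weakly conformal with respect to $g$ and if, in the normal coordinates about each $p\in M$,
\begin{equation}\label{weak}
\Big|\int g_{ab}(X)DX^a\cdot D\psi^b+\tfrac12\pa_cg_{ab}(X)\,DX^a\cdot DX^b\,\psi^c\Big|
\leq\e\int|DX||D\psi|+|DX|^2|\psi|
\end{equation}
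for all $\psi\in W^{1,2}\cap C^0$ with compact support in $X^{-1}(B(p,3r_0))$. This property is invariant under $z\mapsto az+b$. A $0$-minimal map is weakly harmonic, and hence smooth (\cite{Helein}). We say that $X$ is \emph{normalized} if $\Omega=D_2$ and
\begin{equation}\label{normal}
d(X(z),X(0))\leq r_0\quad\text{for }z\in D_2,\qquad\diam X(\overline D_1)=r_0.
\end{equation}

Let $\e_0=1/(8+32r_0)$. Suppose that $X$ is $\e_0$-minimal and $X(\Omega)\subset B(p,2r_0)$. Take $\psi=\eta^2(X-c)$ in (\ref{weak}), where $\eta\in C_c^\infty(\Omega)$ and $c\in\R^3$ satisfies $|c|\leq2r_0$. Since $|X-c|\leq4r_0$, (\ref{coord}) gives
\[\frac12\int\eta^2|DX|^2\leq\frac14\int\eta^2|DX|^2+C\int|\eta||D\eta||X-c||DX|,\]
and so
\begin{equation}\label{cacc}
\int\eta^2|DX|^2\leq C\int|D\eta|^2|X-c|^2.
\end{equation}

\begin{lem}\label{compact}
Let $X_j$ be normalized $\e_j$-minimal maps with $\e_j\to0$. Then a subsequence converges locally uniformly in $D_2$ to a normalized $0$-minimal map.
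\end{lem}

\begin{proof}
We may assume that $\e_j\leq\e_0$, $X_j(0)\to p$ and $X_j(D_2)\subset B(p,2r_0)$. By (\ref{cacc}) with $c=0$, the energies are uniformly bounded on compact subsets of $D_2$. Next let $D'\subset D''$ be concentric discs of radii $r$ and $2r$ with $\overline{D''}\subset D_2$. Let $c$ be the mean of $X_j$ on $D''\setminus D'$. Then (\ref{cacc}) and the Poincar\'e inequality give $\int_{D'}|DX_j|^2\leq C\int_{D''\setminus D'}|DX_j|^2$, that is,
\[\int_{D'}|DX_j|^2\leq\frac C{C+1}\int_{D''}|DX_j|^2.\]
By iteration and Morrey's Dirichlet growth theorem, the $X_j$ satisfy a uniform local H\"older estimate. So a subsequence converges to a map $X$, locally uniformly and weakly in $W^{1,2}_{loc}$. The limit satisfies (\ref{normal}).

Now take $\psi=\eta^2(X_j-X)$ in (\ref{weak}) for $X_j$. Since $\psi\to0$ uniformly and $\e_j\to0$, we get
\[\int\eta^2g_{ab}(X_j)\,DX_j^a\cdot D(X_j-X)^b\to0.\]
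By weak convergence, the same holds with $DX^a$ in place of $DX_j^a$. Subtracting, we see that $X_j\to X$ strongly in $W^{1,2}_{loc}$. Hence $X$ is weakly conformal and weakly harmonic.
\end{proof}

\begin{lem}\label{brody}
For every $\e\in(0,\e_0]$ there is $\e'>0$ with the following property. Suppose that $\|\varrho_F-1\|_{C^1}<\e'$, and let $f:\Sigma\to M$ be a BH-minimal $C^1$ immersion of a closed connected surface with $\chi(\Sigma)\geq0$. Then there is a local homeomorphism $q:D_2\to\Sigma$ such that $f\circ q$ is normalized and $\e$-minimal.
\end{lem}

\begin{proof}
Passing to a double cover, we may assume that $\Sigma$ is a sphere or a torus. The continuous metric $f^*g$ has quasiconformal isothermal coordinates (\cite{AB}). By uniformization, there is a locally quasiconformal local homeomorphism $q_0:\C\to\Sigma$ such that $X=f\circ q_0$ is weakly conformal, with $DX$ of rank two almost everywhere. It is either the universal covering of the torus or a parametrization of the sphere minus a point.

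We first check (\ref{weak}). In normal coordinates on $M$, the Lagrangian of $\mathcal A_F$ is
\[L(x,P)=\varrho_F(x,\mathrm{im}\,P)\,J(x,P),\qquad J(x,P)=\sqrt{\det(P^Tg(x)P)},\qquad P\in\R^{3\times2}.\]
Minimality means that $\int L_P\cdot D\psi+L_x\cdot\psi=0$ along $f$. In smooth coordinates on $\Sigma$ the coefficients are continuous, so this identity extends to $\psi\in W^{1,2}\cap C^0$ with compact support. It is local, and it is preserved by quasiconformal changes of variable because $L(x,PA)=L(x,P)|\det A|$. Hence it holds along $X$.

We have $J(x,P)\leq\frac12\tr(P^Tg(x)P)$, with equality when $P$ is conformal for $g(x)$. At such a point the two sides have the same first derivatives in $x$ and $P$, and these produce the left side of (\ref{weak}). At the same point, the remainder $(\varrho_F-1)J$ has $P$-derivative at most $C\e'|P|$ and $x$-derivative at most $C\e'|P|^2$, where $C$ depends only on $(M,g)$. So $X$ is $\e$-minimal on $\C$ if $C\e'\leq\e$.

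Next we claim that $\diam X(\C)>r_0$. Otherwise (\ref{cacc}) holds on $\C$ and gives $\int\eta^2|DX|^2\leq Cr_0^2\int|D\eta|^2$. Logarithmic cut-off functions then show that $X$ is constant, which is false.

For $r>0$ put
\[\omega(r)=\sup_{z\in\C}\diam X(z+\overline D_r).\]
The map $X$ is doubly periodic or has a limit at infinity. So it is uniformly continuous, $\omega$ is continuous, and the supremum is attained. Moreover $\omega(r)\to0$ as $r\to0$, and $\omega(r)\to\diam X(\C)>r_0$ as $r\to\infty$. Choose $r$ with $\omega(r)=r_0$, let $z_0$ attain the supremum, and put $q(z)=q_0(z_0+rz)$. For $|z|<2$, the points $z_0$ and $z_0+rz$ lie in a common disc of radius $r$. Hence $f\circ q$ satisfies (\ref{normal}).
\end{proof}

We now choose $\xi$. It will be normal to a family of thin paraboloids along finitely many segments, which are placed so that every normalized map crosses one of them.

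\begin{thm}\label{tangent}
There are $\e_1>0$, a smooth unit vector field $\xi$ on $M$, disjoint compact solid cylinders $T_1,\dots,T_k\subset M$, and smooth functions $u_i$ without critical points defined near $T_i$, such that
\begin{equation}\label{xi}
\xi=\frac{\nabla u_i}{|\nabla u_i|},\qquad\dv\xi>0\qquad\text{on }T_i,
\end{equation}
and the following holds. Suppose that $\|\varrho_F-1\|_{C^1}<\e_1$, and let $f:\Sigma\to M$ be a BH-minimal $C^1$ immersion of a closed connected surface.

(a) If $\chi(\Sigma)\geq0$, then some $u_i\circ f$ has a local minimum at a point which $f$ maps into the interior of $T_i$.

(b) Whatever the topology of $\Sigma$, the immersion $f$ is orthogonal to $\xi$ at some point.
\end{thm}

\begin{proof}
Let $\mathcal D$ be the set of normalized $0$-minimal maps, with the topology of locally uniform convergence. It is compact by Lemma \ref{compact}. Each $X\in\mathcal D$ is smooth, conformal and nonconstant, so it is an embedding near some point. Hence there are a closed topological disc $\Delta\subset D_2$ and a chart $(x',x^3)$ of $M$, covering $\{|x'|\leq3,\ |x^3|\leq2\}$, such that $X$ maps $\Delta$ diffeomorphically onto $\{|x'|\leq2,\ x^3=0\}$. Let $\mathcal U$ be the set of continuous maps $X':D_2\to M$ which send $\Delta$ into this chart and satisfy $|X'-X|<1/2$ on $\Delta$. It is an open neighborhood of $X$. For $X'\in\mathcal U$ we have
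\begin{equation}\label{slab}
|x^3\circ X'|<1/2\quad\text{on }\Delta,\qquad|x'\circ X'|>3/2\quad\text{on }\pa\Delta.
\end{equation}
Also $x'\circ X'$ takes every value $a$ with $|a|<1$ on $\Delta$, because its degree about $a$ is $\pm1$.

Cover $\mathcal D$ by finitely many such sets $\mathcal U_1,\dots,\mathcal U_k$, with their charts and discs $\Delta_i$. By Lemma \ref{compact}, there is $\e\in(0,\e_0]$ such that every normalized $\e$-minimal map belongs to some $\mathcal U_i$. Let $\e_1$ be the number $\e'$ which Lemma \ref{brody} associates with this $\e$.

In the $i$-th chart choose $a_i$ with $|a_i|<1$, so that the segments $\ell_i=\{x'=a_i,\ |x^3|\leq2\}$ are pairwise disjoint in $M$. This can be done successively, because the $x'$-coordinates of the points of $\ell_1,\dots,\ell_{i-1}$ in the $i$-th chart form a set of measure zero. For $0<\rho<1/2$ define, in the $i$-th chart,
\begin{gather*}
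C_i=\{|x'-a_i|\leq2\rho,\ |x^3|\leq2\},\qquad T_i=\{|x'-a_i|\leq\rho,\ |x^3|\leq1\},\\
u_i=x^3+\rho^{-2}|x'-a_i|^2.
\end{gather*}
For small $\rho$ the $C_i$ are disjoint. On $T_i$ we have $|du_i|=O(\rho^{-1})$, and therefore
\[\nabla^2u_i=2\rho^{-2}\big((dx^1)^2+(dx^2)^2\big)+O(\rho^{-1}).\]
The trace of $(dx^1)^2+(dx^2)^2$ on tangent 2-planes has a positive lower bound. So for small $\rho$, the trace of $\nabla^2u_i$ on $(\nabla u_i)^\perp$ is positive on $T_i$, that is, $\dv(\nabla u_i/|\nabla u_i|)>0$. Fix such a $\rho$.

Since $\chi(M)=0$, there is a smooth unit vector field $\xi_0$ on $M$. Each $C_i$ is contractible, so $\xi_0$ and $\nabla u_i/|\nabla u_i|$ are smoothly homotopic through unit fields on $C_i$. Use a cut-off function, equal to $1$ on $T_i$ and supported in the interior of $C_i$, as the homotopy parameter. This gives a smooth unit field $\xi$ on $M$ satisfying (\ref{xi}).

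To prove (a), take $q$ from Lemma \ref{brody}. Then $X'=f\circ q$ belongs to some $\mathcal U_i$. Minimize $u_i\circ X'$ on the compact set $K=\Delta_i\cap X'^{-1}(T_i)$. This set contains a point where $x'\circ X'=a_i$, and there $u_i\circ X'<1/2$ by (\ref{slab}). Again by (\ref{slab}), $K$ misses $\pa\Delta_i$, its image misses the two ends of $T_i$, and $u_i\circ X'>1/2$ at the points mapped to the lateral boundary of $T_i$. So the minimum is attained at an interior point of $\Delta_i$ which is mapped into the interior of $T_i$. Since $q$ is a local homeomorphism, (a) follows.

At the point given by (a), the tangent plane of $f$ is $\ker du_i=\xi^\perp$. This proves (b) when $\chi(\Sigma)\geq0$. When $\chi(\Sigma)<0$, the tangential part of $\xi$ is a continuous vector field on $\Sigma$, and it has a zero by the Poincar\'e-Hopf theorem.
\end{proof}

\section{Metrics without closed BH-minimal surfaces}

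We now use the field $\xi$ of Theorem \ref{tangent} in the metrics (\ref{metric}). Note that $\xi$ and $\e_1$ depend only on $(M,g)$, so they are fixed before $\tau$ and $v$ are chosen. The case $\kappa=0$ gives the main result.

\begin{thm}\label{main}
Let $(M,g)$ be a closed Riemannian 3-manifold. There are smooth Finsler metrics $F$ on $M$, of $(\alpha,\beta)$-type and arbitrarily $C^1$-close to $|\cdot|_g$, such that no $C^1$ immersion of a closed surface into $(M,F)$ is BH-minimal.
\end{thm}

\begin{proof}
Let $F$ be given by (\ref{metric}) with $\kappa=0$ and with $v$ as in Lemma \ref{rough}. By (\ref{close}), we can take $\tau$ and $\|v\|_{C^1}$ so small that $F$ is as close to $|\cdot|_g$ as we wish and $\|\varrho_F-1\|_{C^1}<\e_1$.

Suppose that $f:\Sigma\to M$ is a BH-minimal $C^1$ immersion of a closed surface, which we may assume to be connected. By Theorem \ref{tangent}(b), $f$ is orthogonal to $\xi$ at some point $p$. By Theorem \ref{face}(a), $f$ embeds a neighborhood of $p$ into $\{\mu_v=0\}$. This contradicts Lemma \ref{rough}.
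\end{proof}

The case $\kappa=1$ excludes fewer surfaces, but does so in a way that is stable under all small perturbations of the metric.

\begin{thm}\label{open}
Let $(M,g)$ be a closed Riemannian 3-manifold. Every $C^1$-neighborhood of $|\cdot|_g$ contains a nonempty $C^2$-open set of Finsler metrics for which no $C^2$ immersion of a sphere, projective plane, torus or Klein bottle is BH-minimal.
\end{thm}

\begin{proof}
Consider the Finsler metrics in the interior of the given neighborhood which satisfy $\|\varrho_F-1\|_{C^1}<\e_1$ and, at every $x\in T_1\cup\dots\cup T_k$,
\begin{equation}\label{reverse}
D_\nu^2G(x,\xi)<0\ \text{ on }\xi^\perp,\qquad\dv\big(D_\nu G(x,\xi)\big)>0.
\end{equation}
They form a $C^2$-open set. By Theorem \ref{face}(b), (\ref{xi}) and (\ref{close}), this set contains the metric (\ref{metric}) with $\kappa=1$, $v=0$ and small $\tau$.

Let $F$ belong to this set, and suppose that $f$ is a BH-minimal $C^2$ immersion of a closed connected surface with $\chi(\Sigma)\geq0$. Take the local minimum $p$ of $u_i\circ f$ given by Theorem \ref{tangent}(a), and choose the normal so that $N=\xi$ at $p$. The Hessian of $u_i\circ f$ at $p$ is $\nabla^2u_i-|\nabla u_i|\nabla N$, and it is nonnegative. Hence $\nabla N\leq\nabla\xi$ as quadratic forms on $\xi^\perp$. We compare $f$ with the level surface of $u_i$ through $f(p)$, whose unit normal is $\xi$. By (\ref{mean}) and (\ref{reverse}), the mean curvature of $f$ at $p$ is
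\[\mathcal H_F=\dv\big(D_\nu G(x,\xi)\big)+\tr\big(D^2_\nu G(x,\xi)\circ(\nabla N-\nabla\xi)|_{\xi^\perp}\big)>0.\]
This contradicts the minimality of $f$.
\end{proof}

\begin{rem}
Neither theorem holds with $C^2$-closeness to $|\cdot|_g$ on all manifolds. For Theorem \ref{main} this fails on every $(M,g)$. Indeed, if $F$ is $C^2$-close to $|\cdot|_g$, then $G$ is even and uniformly elliptic, and \cite{DDL} gives a smooth closed embedded BH-minimal surface. For Theorem \ref{open} it fails on a flat torus, where such an integrand has an incompressible minimizing surface in the class of a coordinate torus. We do not use or prove this last observation here.
\end{rem}

\begin{rem}
By (\ref{p2}), the metrics in Theorem \ref{main} satisfy $F(-y)/F(y)\leq(1+3\tau)/(1-3\tau)$, so their reversibility constant is arbitrarily close to $1$. Each of them has a closed minimal surface for the Holmes-Thompson area by \cite{DDL}. Thus the two classical areas give opposite answers to the existence question for one and the same metric.
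\end{rem}

\begin{rem}
Theorem \ref{main} concerns immersed surfaces, and does not exclude stationary surfaces with edges or other singularities. We do not know whether it holds for Randers metrics, for an open set of Finsler metrics, or for hypersurfaces in dimensions greater than three.
\end{rem}

\end{document}
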